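\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\pe}{\mathrm{Pe}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title[Unconditional well-posedness with size-exclusion]{Unconditional well-posedness and sharp stability for a crowded active Brownian system with size-exclusion}
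\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a degenerate non-local equation for active Brownian particles with size-exclusion is globally well-posed, for every P\'eclet number and every non-negative initial measure whose spatial density is at most one. Uniqueness holds among all distributional solutions, and the initial density may equal one on an arbitrary set. The result extends to the hydrodynamic equation of the active lattice gas, which involves a general self-diffusion coefficient. For the size-exclusion model, we show that the solution map is H\"older continuous with exponent $1/2$ in a negative Sobolev norm, and that this exponent is optimal. We also show that the solution lies in the entropy class of Burger and Schulz exactly when the initial entropy is finite. The proofs rest on a Hardy-type inequality for the density of vacancies and on a singular Gr\"onwall argument at the initial time.
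\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem for the equation
\begin{equation}\label{eq:model}
\partial_t f+\pe\,\dv\big(f(1-\rho)\e(\theta)\big)=D_e\dv\big((1-\rho)\nabla f+f\nabla\rho\big)+\partial_\theta^2f,
\end{equation}
obtained formally in \cite{BBES} as the macroscopic description of self-propelled particles which cannot overlap. The unknown $f(t,x,\theta)\geq0$ depends on a position $x\in\Omega:=\T^2$ and an angle $\theta\in\T:=\mathbb{R}/2\pi\mathbb{Z}$. We write $\rho=\int_\T f\d\theta$ for the angle-independent density and $\e(\theta)=(\cos\theta,\sin\theta)$; the parameters $\pe\in\mathbb{R}$ and $D_e>0$ are arbitrary. We show that \eqref{eq:model} has exactly one solution for every initial measure with $0\leq\rho_0\leq1$, and we find the optimal modulus of continuity of the solution map.

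Equation \eqref{eq:model} is a version, with a continuum of species, of the size-exclusion system of \cite{BDPS}. It is also the case $d_s(\rho)=1-\rho$ of
\begin{equation}\label{eq:general}
\partial_t f+\pe\,\dv\Big(f\big(\fs(\rho)\p+d_s(\rho)\e\big)\Big)=D_e\dv\big(d_s(\rho)\nabla f+f\,\fd(\rho)\nabla\rho\big)+\partial_\theta^2f,
\end{equation}
where $\p=\int_\T f\e\d\theta$, $\fd(r)=(1-d_s(r))/r$ and $\fs=\fd-1$. When $d_s$ is the self-diffusion coefficient of the symmetric exclusion process, \eqref{eq:general} is the hydrodynamic equation of the active lattice gas, derived in \cite{MEJB} following \cite{Quastel,Erignoux}. We assume only that, for some $c_0>0$,
\begin{equation}\label{eq:ds}
d_s\in C^\infty([0,1]),\qquad d_s(0)=1,\qquad c_0(1-r)\leq d_s(r)\leq c_0^{-1}(1-r);
\end{equation}
see \cite{LOV,Erignoux} for these properties of the self-diffusion coefficient. Both equations lose their spatial diffusion where $\rho=1$, and the term containing $f\nabla\rho$ is of the same order as that diffusion.

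Burger and Schulz \cite[Theorem 1]{BS} constructed weak solutions of \eqref{eq:model} for $f_0\in L^p$, $p>1$, and proved uniqueness when $\pe=0$. In the presence of the drift, Alasio and Schulz \cite{AS} proved uniqueness for $f_0\in L^2$ such that $\rho_0\in H^1$ and $\operatorname{ess\,sup}\rho_0<1$. Schulz \cite{Schulz} has recently shown that the solutions of \cite{BS} are smooth for $t>0$ unless $\rho_0\equiv1$, and describes the uniqueness question as largely open. What remains is the possibility that several solutions emerge from the same rough or saturated datum. For the analogue of \eqref{eq:general} with an alignment term, the lack of a uniqueness theorem is pointed out in \cite[Remark 2.7]{Erignoux}. For finitely many species, uniqueness is known under structural assumptions \cite{ZJ}, and there are weak--strong uniqueness theorems \cite{HB,HJ}. Other degenerate cross-diffusion systems with drifts have been shown to admit several weak solutions \cite{CJSY,EP}.

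Our approach is a form of the classical $H^{-1}$ method. The resulting differential inequality has a coefficient of size $1/t$, and we close it in the spirit of Nagumo's uniqueness criterion for ordinary differential equations \cite{Nagumo}. The coefficient is controlled by the reverse Gaussian isoperimetric inequality for the heat semigroup (\textit{cf.}~\cite{BL}). The new ingredients are a weighted form of this bound which survives a merely bounded drift, uniformly up to $\rho=1$, and a time-dependent norm adapted to $\rho$. The smoothing mechanism, namely that $1-\rho$ becomes positive instantly, is that of \cite{AS,Schulz}; here it is extended to measure data and to \eqref{eq:general}.

The results are stated in \S\ref{sec:results} and the strategy is described in \S\ref{sec:strategy}. In \S\ref{sec:hardy} we prove the Hardy-type inequality. Uniqueness is proved in \S\ref{sec:unique}, and existence, continuous dependence and smoothness in \S\ref{sec:exist}. Sharp stability is the subject of \S\ref{sec:stab}, and the entropy class that of \S\ref{sec:entropy}. Two appendices collect linear parabolic results and Gaussian estimates.

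\medskip

\textbf{Notation: }We set $\Upsilon=\Omega\times\T$, $\Omega_T=(0,T)\times\Omega$ and $\Upsilon_T=(0,T)\times\Upsilon$. The operators $\nabla,\dv,\Delta$ act on $x$, and $P_t=e^{t\Delta}$. Integrals without a domain are over $\Omega$, duality pairings in $x$ are written as integrals, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. Unless stated otherwise, positive constants $C,c$ depend only on $T$ and on the coefficients of the equation.

The phase space is
\[
\K:=\big\{f\text{ non-negative measure on }\Upsilon:\ \text{the $x$-marginal of $f$ is }\rho\d x,\ 0\leq\rho\leq1\big\}.
\]
For $f\in\K$, the angular Fourier modes $\hat f_k(x)=\int_\T e^{-ik\theta}f(x,\mathrm{d}\theta)$ satisfy $|\hat f_k|\leq\rho$. We may therefore regard $f$ as a bounded function of $x$ with values in the Hilbert space $\HH:=H^{-1}(\T)$, whose norm and inner product we write as $|g|^2=\sum_k(1+k^2)^{-1}|\hat g_k|^2$ and $\langle\cdot,\cdot\rangle$. Multiplication by $\e(\theta)$ and the map $f\mapsto\p$ are bounded on $\HH$. We put
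\[
\|g\|_*^2:=\int\langle g,(1-\Delta)^{-1}g\rangle=\sum_{k\in\mathbb{Z}}(1+k^2)^{-1}\|\hat g_k\|_{H^{-1}(\Omega)}^2 .
\]
The set $\K$ is weak-$*$ compact. Since $L^\infty(\Omega)$ embeds compactly in $H^{-1}(\Omega)$, the norm $\|\cdot\|_*$ metrises weak-$*$ convergence on $\K$. We always use this topology.

\subsection{Main theorems}\label{sec:results}

With $\beta:=\fd-d_s'$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
d_s(\rho)\nabla f+f\,\fd(\rho)\nabla\rho=\nabla\big(d_s(\rho)f\big)+f\beta(\rho)\nabla\rho ,
\end{equation}
and the right-hand side makes sense for measures. This leads, as in \cite{Erignoux}, to the following notion.

\begin{definition}[Solution]\label{def:sol}
A \emph{solution} on $[0,T]$ with initial datum $f_0\in\K$ is a curve $f\in C([0,T];\K)$ such that $f(0)=f_0$, $\nabla\rho\in L^1(\Omega_T)$, and \eqref{eq:general} holds in distributions, with the diffusive flux read as the right-hand side of \eqref{eq:leibniz}.
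\end{definition}

No entropy inequality and no derivative of $f$ is required. In particular, the weak solutions of \cite{BS,AS,Schulz} are solutions in this sense.

\begin{thm}[Unconditional well-posedness]\label{thm:main}
Assume \eqref{eq:ds}, and let $\pe\in\mathbb{R}$, $D_e>0$ and $T>0$. For every $f_0\in\K$, equation \eqref{eq:general}, and in particular equation \eqref{eq:model}, has exactly one solution on $[0,T]$ with initial datum $f_0$. The map $f_0\mapsto f$ is continuous from $\K$ to $C([0,T];\K)$. If $\rho_0\equiv1$, then $f(t)=e^{t\partial_\theta^2}f_0$. Otherwise, $f$ is smooth and $\rho<1$ for $t>0$.
\end{thm}

Thus the equation generates a continuous semiflow on the compact set $\K$, which is the weak-$*$ closure of the smooth admissible data. For \eqref{eq:model} we determine its modulus of continuity.

\begin{thm}[Sharp stability]\label{thm:stab}
There exists $C=C(\pe,D_e,T)$ such that any two solutions of \eqref{eq:model} satisfy
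\begin{equation}\label{eq:stab}
\sup_{t\in[0,T]}\|f_1(t)-f_2(t)\|_*\leq C\|f_1(0)-f_2(0)\|_*^{1/2}.
\end{equation}
For every $\pe$, $D_e$ and $T$, the right-hand side cannot be replaced by $o(\|f_1(0)-f_2(0)\|_*^{1/2})$, even for smooth data.
\end{thm}

Finally, let $\mathcal X$ be the class of \cite{BS}. It consists of the non-negative $f\in L^3(\Upsilon_T)$ with $\rho\leq1$ such that $\partial_\theta\sqrt f$, $\sqrt{1-\rho}\,\nabla\sqrt f$ and $\nabla\sqrt{1-\rho}$ are square-integrable, $\partial_t\rho\in L^2(0,T;H^{-1}(\Omega))$, and $\partial_tf\in(L^6(0,T;W^{1,6}(\Upsilon)))'$. The next result contains \cite[Theorem 1]{BS} and identifies its exact range of validity.

\begin{thm}[Entropy class]\label{thm:entropy}
The solution of \eqref{eq:model} with initial datum $f_0\in\K$ belongs to $\mathcal X$ if and only if $f_0$ is a function with $\int_\Upsilon f_0\log f_0<\infty$. In that case it is a weak solution in the sense of \cite[Definition 1.1]{BS}.
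\end{thm}

\begin{rem}[Scope]
For general $d_s$ we prove continuous dependence, but not the rate \eqref{eq:stab}. We do not treat the alignment term of \cite{Erignoux}.
\end{rem}

\subsection{Strategy and set-up}\label{sec:strategy}

Rescaling time by $D_e$ and setting $\lambda=\pe/D_e$, $\nu=1/D_e$, we work from now on with
\begin{equation}\label{eq:f}
\partial_tf=\Delta\big(d_s(\rho)f\big)+\dv\big(f\beta(\rho)\nabla\rho-\lambda J[f]\big)+\nu\partial_\theta^2f,\qquad J[f]:=f\big(\fs(\rho)\p+d_s(\rho)\e\big).
\end{equation}
The functions $\fd,\fs,\beta$ are smooth on $[0,1]$, and
\begin{equation}\label{eq:ids}
d_s(r)+r\fd(r)=1,\qquad d_s(r)+r\fs(r)=1-r,\qquad|\fs(r)|\leq C(1-r).
\end{equation}
Integrating \eqref{eq:f} in $\theta$, we find that the \emph{vacancy density} $v:=1-\rho$ solves
\begin{equation}\label{eq:v}
\partial_tv=\Delta v+\lambda\dv(v\p),\qquad|\p|\leq\rho\leq1.
\end{equation}
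By Lemma \ref{lem:lin}, every solution therefore satisfies $\|\nabla\rho\|_{L^2(\Omega_T)}\leq C$. The mass $\int\rho$ is conserved. If $\rho_0\equiv0$, then $f\equiv0$. If $\rho_0\equiv1$, then $v\equiv0$ by Lemma \ref{lem:lin}, and \eqref{eq:f} reduces to $\partial_tf=\nu\partial_\theta^2f$. In both cases there is exactly one solution.

In the estimate for $E=\|f_1-f_2\|_*^2$, the critical term carries the weight $|\nabla v|^2/v$. We show that, as a quadratic form, this weight is at most of order $1/t$, with an explicit constant. For \eqref{eq:model} this gives $E'\leq\kappa E/t$ up to lower-order terms, with $\kappa<1/2$, which leads to Theorem \ref{thm:stab}. For general $d_s$ the constant need not be small, but the singular coefficient is concentrated where $\rho$ is away from $0$ and $1$. We then replace $1-\Delta$ by $\rho-\sigma t\Delta$ in the definition of the norm. Because $\rho$ solves the same equation as $f$ to leading order, this creates a dissipation with weight $\rho(1-\rho)$, which absorbs the singular term.

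\section{Hardy Inequality for the Vacancy Density}\label{sec:hardy}

Throughout this section, $v$ solves
\begin{equation}\label{eq:FP}
\partial_tv=\Delta v+\dv(vb)\ \text{ in }\Omega_T,\qquad0\leq v\leq1,\qquad|b|\leq B,\qquad v(0)=v_0\not\equiv0,
\end{equation}
and is defined at every point with $t>0$ by Duhamel's formula. Constants depend on $B$ and $T$, but \emph{not} on $v_0$.

Let $\gamma$ be the standard Gaussian density on $\mathbb{R}$. Define $I(r)=\gamma(y)$ where $\int_y^\infty\gamma=r$, and set $\Psi(r):=I(r)^2/r$. By Lemma \ref{lem:iso}, $\Psi$ is continuous on $[0,1]$ and
\begin{equation}\label{eq:Psi}
\Psi(0)=\Psi(1)=0,\qquad\kappa_0:=\max\Psi<\tfrac12 .
\end{equation}
The goal of the section is the following.

\begin{prop}[Hardy-type inequality]\label{prop:hardy}
For each $\eta\in(0,1)$ there exists $\omega\geq0$ with $\|\omega\|_{L^1(0,T)}\leq C_\eta$ such that, for a.e.~$t\in(0,T)$ and all $\phi\in H^2(\Omega)$,
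\begin{equation}\label{eq:hardy}
\int\frac{|\nabla v|^2}{v}|\nabla\phi|^2\leq\eta\int v|\Delta\phi|^2+\int\Big(\frac{\Psi(v)+\eta}{2t}+\omega(t)\Big)|\nabla\phi|^2 .
\end{equation}
\end{prop}

Summing over Fourier modes, \eqref{eq:hardy} also holds for $\phi\in H^2(\Omega;\HH)$.

\subsection{Comparison with the heat flow}

\begin{lemma}\label{lem:compare}
For $0\leq s<t\leq T$ and $x\in\Omega$, there holds
\begin{align}
P_{t-s}v(s)(x)&\leq Cv(t,x)^{9/10},\label{eq:power}\\
|P_{t-s}v(s)(x)-v(t,x)|&\leq C\sqrt{t-s},\label{eq:close}\\
P_{t-s}\big(|v(s,\cdot)-v(t,x)|\big)(x)&\leq C(1-s/t)^{1/4}.\label{eq:osc}
\end{align}
In particular, $v\geq c_\tau(\int v_0)^{10/9}>0$ on $[\tau,T]\times\Omega$ for each $\tau>0$.
\end{lemma}

\begin{proof}
Fix $(t,x)$ and put $m(s)=P_{t-s}v(s)(x)\in[0,1]$. By Duhamel's formula, $m$ is absolutely continuous on $[0,t]$, with $m(0)>0$, $m(t)=v(t,x)$ and $m'(s)=\dv P_{t-s}(vb)(s)(x)$. Lemma \ref{lem:gauss} gives
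\[
|m'(s)|\leq C(t-s)^{-1/2}\,m\sqrt{\log(e/m)},
\]
which implies \eqref{eq:close}. As long as $m>0$, the function $\ell=\sqrt{\log(e/m)}$ satisfies $|\ell'|\leq C(t-s)^{-1/2}$. Hence $m$ never vanishes, and $|\ell(t)-\ell(s)|\leq C$. It follows that $\ell(s)^2\geq\frac9{10}\ell(t)^2-C$, which is \eqref{eq:power}. The lower bound on $v$ is the case $s=0$, together with the positivity of the heat kernel.

Estimate \eqref{eq:osc} is trivial for $s<t/2$. Let $s\geq t/2$. Duhamel's formula gives
\[
[v(s)]_{C^{1/2}}\leq Cs^{-1/4}+C\int_0^s(s-\tau)^{-3/4}\d\tau\leq Ct^{-1/4}.
\]
Thus $P_{t-s}(|v(s,\cdot)-v(s,x)|)(x)\leq C(1-s/t)^{1/4}$, and the same bound holds for $|v(s,x)-m(s)|$. We conclude with \eqref{eq:close}.
\end{proof}

\begin{lemma}[Weighted gradient estimates]\label{lem:grad}
Write $v=h+z$ with $h(t)=P_tv_0$. Then, for each $\eta>0$,
\begin{equation}\label{eq:grad}
\frac{|\nabla h|^2}{v}\leq\frac{\Psi(v)+\eta}{2t}+\frac{C_\eta}{\sqrt t}\ \text{ in }\Omega_T,\qquad\big\|v^{-3/4}\nabla z\big\|_{L^8(\Omega_T)}\leq C.
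\end{equation}
In particular, $\nabla v\in L^8((\tau,T)\times\Omega)$ for each $\tau>0$.
\end{lemma}

\begin{proof}
\noindent1. \textit{The heat part}: By Lemma \ref{lem:iso}, $|\nabla h|^2\leq I(h)^2/2t$. The same lemma and \eqref{eq:power} give $I(h)^2\leq Ch^{5/3}\leq Cv^{3/2}$. So there is $c_\eta>0$ such that $I(h)^2/v\leq\eta$ wherever $v\leq c_\eta$. Where $v>c_\eta$, the Lipschitz continuity of $I^2$ and \eqref{eq:close} give $I(h)^2/v\leq\Psi(v)+C_\eta\sqrt t$. This proves the first estimate.

\smallskip
\noindent2. \textit{The drift part}: We have $\nabla z=\mathcal T(vb)$, where
\[
\mathcal TF(t):=\nabla\int_0^t\dv P_{t-s}F(s)\d s
\]
is bounded on $L^8(\Omega_T)$ by Lemma \ref{lem:cited}(i). The integral truncated at $s=t-\delta$ equals $P_\delta[\mathcal TF(t-\delta)]$, which tends to $\mathcal TF$ in $L^8$ as $\delta\to0$. Consequently,
\begin{equation}\label{eq:Tpoint}
|\mathcal TF(t,x)|\leq\int_0^t|\nabla\dv P_{t-s}F(s)(x)|\d s\qquad\text{a.e.}
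\end{equation}
For $j\geq0$, let $\mu=2^{-j}$ and $\Sigma_j=\{\mu/2<v\leq\mu\}\subset\Omega_T$. Split
\[
vb=F_1+F_2,\qquad F_1=b\min(v,\mu),\qquad F_2=b(v-\mu)_+ .
\]
Then $\|\mathcal TF_1\|_{L^8(\Omega_T)}\leq C\mu$. For $(t,x)\in\Sigma_j$, set $n(s)=P_{t-s}\big((v(s)-\mu)_+\big)(x)$. Since $v(t,x)\leq\mu$, estimates \eqref{eq:power} and \eqref{eq:osc} give both $n(s)\leq C\mu^{9/10}$ and $n(s)\leq C(1-s/t)^{1/4}$. Therefore
\[
n\log(e/n)\leq Cn^{9/10}n^{1/20}\leq C\mu^{4/5}(1-s/t)^{1/80}.
\]
By \eqref{eq:Tpoint} and Lemma \ref{lem:gauss}, almost everywhere on $\Sigma_j$,
\[
|\mathcal TF_2|\leq C\mu^{4/5}\int_0^t\frac{(1-s/t)^{1/80}}{t-s}\d s\leq C\mu^{4/5}.
\]
Hence $\|v^{-3/4}\nabla z\|_{L^8(\Sigma_j)}\leq C2^{-j/20}$. The sets $\Sigma_j$ cover $\Omega_T$, and we sum over $j$.
\end{proof}

\subsection{Proof of the Hardy-type inequality}

\begin{proof}[Proof of Proposition \ref{prop:hardy}]
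Fix $t$ such that $\Gamma:=v^{-3/4}|\nabla z|\in L^8(\Omega)$. Then $v(t)$ belongs to $W^{1,8}(\Omega)$ and is bounded away from zero, so by density we may take $\phi$ smooth. Let $Q<\infty$ be the left-hand side of \eqref{eq:hardy}, and put $M=\int v|\Delta\phi|^2$ and $N=\int|\nabla\phi|^2$. Two integrations by parts give
\[
\int v|\nabla^2\phi|^2=M+\int\nabla v\cdot\big(\Delta\phi\,\nabla\phi-\nabla^2\phi\,\nabla\phi\big),
\]
whence $\int v|\nabla^2\phi|^2\leq3M+2Q$ by Young's inequality. The embedding $H^1(\Omega)\subset L^4(\Omega)$ then yields $\|\sqrt v\,\nabla\phi\|_4^2\leq C(M+N+Q)$. By H\"older's inequality,
\[
\int\frac{|\nabla z|^2}{v}|\nabla\phi|^2=\int\Gamma^2\sqrt v\,|\nabla\phi|^2\leq\|\Gamma\|_8^2\,\|\sqrt v\,\nabla\phi\|_4\,\|\nabla\phi\|_2\leq C\|\Gamma\|_8^2\sqrt{(M+N+Q)N}.
\]
For $\delta\in(0,1/2)$, we use $|\nabla v|^2\leq(1+\delta)|\nabla h|^2+(1+\delta^{-1})|\nabla z|^2$ and Lemma \ref{lem:grad} to get
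\[
Q\leq(1+\delta)\int\Big(\frac{\Psi(v)+\delta}{2t}+\frac{C_\delta}{\sqrt t}\Big)|\nabla\phi|^2+\delta(M+N+Q)+C_\delta\|\Gamma\|_8^4N.
\]
We absorb $\delta Q$. As $\Psi$ is bounded, a small choice of $\delta$ gives \eqref{eq:hardy} with $\omega=C_\eta(t^{-1/2}+\|\Gamma(t)\|_8^4)$. This is bounded in $L^1(0,T)$ by \eqref{eq:grad}.
\end{proof}

\subsection{A relative energy estimate}

The next lemma controls the difference of two vacancy densities.

\begin{lemma}\label{lem:chi}
Let $|b'|\leq B$ and $G\in L^\infty(\Omega_T)$, and let $u$ be the bounded solution of $\partial_tu=\Delta u+\dv(ub'+vG)$ with $u(0)=0$. Then, for $t\in(0,T]$,
\[
\int\frac{u^2}{v}(t)+\int_0^t\!\!\int\Big(|\nabla u|^2+\frac{u^2}{v^2}|\nabla v|^2\Big)\leq C\int_0^t\!\!\int v|G|^2 .
\]
\end{lemma}

\begin{proof}
The bound on $\nabla u$ follows from \eqref{eq:linenergy}. For $\delta\in(0,1)$, put $v_\delta=v+\delta$ and $r=u/v_\delta$. Test the equation for $u$ with $2r$ and that for $v$ with $-r^2$. Since $\nabla u-r\nabla v=v_\delta\nabla r$, we obtain
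\begin{align*}
\ddt\int\frac{u^2}{v_\delta}+2\int v_\delta|\nabla r|^2&=-2\int\nabla r\cdot(ub'+vG-rvb)\\
&\leq\int v_\delta|\nabla r|^2+C\int\frac{u^2}{v_\delta}+2\int v|G|^2 .
\end{align*}
Apply Gr\"onwall's lemma, note that $|r\nabla v|\leq|\nabla u|+v_\delta|\nabla r|$, and let $\delta\to0$ by monotone convergence.
\end{proof}

\section{Proof of Uniqueness}\label{sec:unique}

\begin{prop}[Uniqueness]\label{prop:unique}
Two solutions of \eqref{eq:f} with the same initial datum coincide.
\end{prop}

We first derive estimates valid for any two solutions, since they are used again in \S\ref{sec:stab}.

\subsection{The equation for the difference}\label{sec:diff}

Let $f_1,f_2$ be solutions whose initial densities are not both identically one. Put
\[
g=f_1-f_2,\quad w=v_1-v_2,\quad\rho=\tfrac12(\rho_1+\rho_2),\quad v=1-\rho,\quad\bar\p=\tfrac12(\p_1+\p_2).
\]
Then $|g|\leq C$, $v_i\leq2v$ and $|w|\leq2v$. The average $v$ satisfies \eqref{eq:FP} with $vb=\frac\lambda2(v_1\p_1+v_2\p_2)$, so that
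\begin{equation}\label{eq:b}
|b|\leq|\lambda|,\qquad|vb|\leq|\lambda|\rho .
\end{equation}
The difference $w$ solves
\begin{equation}\label{eq:w}
\partial_tw=\Delta w+\lambda\dv\big(w\bar\p+v(\p_1-\p_2)\big),\qquad|\p_1-\p_2|\leq C|g|.
\end{equation}
With $a=d_s(\rho)$ and $\bc=\beta(\rho)\nabla\rho$, subtracting the two equations gives
\begin{equation}\label{eq:g}
\partial_tg=\Delta(ag+R_0)+\dv(g\bc+R_1)+\nu\partial_\theta^2g,
\end{equation}
where
\begin{align*}
R_0&=(d_s(\rho_1)-a)f_1-(d_s(\rho_2)-a)f_2,\\
R_1&=f_1\big(\beta(\rho_1)\nabla\rho_1-\bc\big)-f_2\big(\beta(\rho_2)\nabla\rho_2-\bc\big)-\lambda\big(J[f_1]-J[f_2]\big).
\end{align*}
The coefficients are Lipschitz, and $d_s(\rho_i)+|\fs(\rho_i)|\leq Cv$. Hence
\begin{equation}\label{eq:R}
|R_0|\leq C|w|,\qquad|R_1|\leq C\big(|\nabla w|+|w||\nabla v|+|w|+v|g|\big).
\end{equation}
For \eqref{eq:model} we have $\beta\equiv2$, and the term $|w||\nabla v|$ is absent. We shall use the quantities
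\[
E(t)=\|g(t)\|_*^2,\qquad D(t)=\int v|g|^2,\qquad A(t)=\int_0^tD,\qquad\Theta(t)=\int\frac{w^2}{v}.
\]
Note that $A(t)\leq Ct$.

\begin{lemma}[Estimate in the fixed norm]\label{lem:E}
Let $\chi=(1-\Delta)^{-1}g$. Then $E$ is absolutely continuous, and
\begin{equation}\label{eq:Eprime}
\frac12E'\leq\int\langle ag+R_0,\chi-g\rangle-\int\langle g\bc+R_1,\nabla\chi\rangle .
\end{equation}
Moreover $E(t)\leq2E(0)+Ct$. If $g(0)=0$, then $E(t)=o(t)$ as $t\to0$.
\end{lemma}

\begin{proof}
Each mode $\hat g_k$ is bounded and has time derivative in $L^2(0,T;H^{-2}(\Omega))$. By the Lions--Magenes lemma we may test its equation with $\hat\chi_k$, and $\Delta\chi=\chi-g$. We sum over $k$ with weights $(1+k^2)^{-1}$. The angular diffusion contributes the non-positive terms $-\nu k^2\|\hat g_k\|_{H^{-1}}^2$, and all the other series converge in $L^1(0,T)$. By monotone convergence, so does the angular one. This proves absolute continuity and \eqref{eq:Eprime}.

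Let $\xi=1+\|\nabla v_1\|_2+\|\nabla v_2\|_2$, which is bounded in $L^2(0,T)$. Dropping $-\int a|g|^2$ in \eqref{eq:Eprime}, we find $E'\leq C\|w\|_2+C\xi\sqrt E$. Integration and Young's inequality give
\[
\sup_{[0,t]}E\leq2E(0)+C\int_0^t\|w\|_2+Ct\int_0^t\xi^2 .
\]
Both remaining claims follow, because $w\in C([0,T];L^2(\Omega))$.
\end{proof}

\subsection{A time-dependent norm}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Let $g(0)=0$. By \S\ref{sec:strategy} we may assume $0<\int\rho<|\Omega|$. In this proof, constants may also depend on the conserved mass $\int\rho$. Lemma \ref{lem:chi}, applied to \eqref{eq:w}, and \eqref{eq:R} give
\begin{equation}\label{eq:sources}
\Theta(t)+\int_0^t\|R_1\|_2^2\leq CA(t).
\end{equation}

\noindent1. \textit{The norm}: Let $\sigma\in(0,1]$ be a constant to be fixed below. Poincar\'e's inequality gives $\|\phi\|_{H^1}^2\leq C\int(\rho|\phi|^2+|\nabla\phi|^2)$. So for $t>0$ there is a unique $\phi(t)\in H^2(\Omega;\HH)$ with
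\begin{equation}\label{eq:phi}
\rho\phi-\sigma t\Delta\phi=g .
\end{equation}
Define
\[
N=\int|\nabla\phi|^2,\qquad M=\int v|\Delta\phi|^2,\qquad\EE=\int\langle g,\phi\rangle=\int\rho|\phi|^2+\sigma tN .
\]
We have $\EE\leq\sqrt E\,\|\phi\|_{H^1}\leq C\sqrt{E\EE/(\sigma t)}$. By Lemma \ref{lem:E},
\begin{equation}\label{eq:start}
\EE(t)\leq\frac{CE(t)}{\sigma t}\longrightarrow0\qquad\text{as }t\to0.
\end{equation}

\noindent2. \textit{Differentiation}: Fix $\tau>0$ and a mode $k$, and omit the mode from the notation. On $[\tau,T]$, the function $g$ is bounded in $L^2$, continuous in $H^{-1}$ and absolutely continuous in $H^{-2}$. The function $\rho$ is continuous in $L^2$ and absolutely continuous in $H^{-1}$. Therefore $\phi$ is bounded in $H^2$ and continuous in $H^1$, hence weakly continuous in $H^2$. By \eqref{eq:phi}, $\EE(t)-\EE(s)$ is the real part of
\[
\int\big(g(t)-g(s)\big)\overline{\big(\phi(t)+\phi(s)\big)}-\int\big(\rho(t)-\rho(s)\big)\phi(t)\overline{\phi(s)}-\sigma(t-s)\int\nabla\phi(t)\cdot\overline{\nabla\phi(s)} .
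\]
Since $H^2(\Omega)$ is an algebra, $\EE$ is absolutely continuous. Letting $s\to t$, we get for a.e.~$t$
\begin{equation}\label{eq:chain}
\EE'=2\operatorname{Re}\int\partial_tg\,\overline\phi-\int\partial_t\rho\,|\phi|^2-\sigma\int|\nabla\phi|^2 .
\end{equation}

Put $L=a\Delta-\bc\cdot\nabla$. By \eqref{eq:ids} we have $\Delta\rho=\Delta(a\rho)+\dv(\rho\bc)$. As $\partial_t\rho=\Delta\rho-\dv(vb)$, it follows that
\[
\int\partial_t\rho\,|\phi|^2=2\operatorname{Re}\int\rho\,\overline\phi\,L\phi+2\int\rho a|\nabla\phi|^2+\int vb\cdot\nabla|\phi|^2 .
\]
We insert this identity and \eqref{eq:g} into \eqref{eq:chain}. The terms containing $L\phi$ combine through $g-\rho\phi=-\sigma t\Delta\phi$. The angular diffusion contributes $-2\nu k^2$ times the $k$-th mode of $\EE$, which is non-positive. We sum over $k$ as in Lemma \ref{lem:E}, using that $\phi$ is bounded in $H^2(\Omega;\HH)$ and $\bc\in L^8$ on $[\tau,T]$. Thus $\EE$ is locally absolutely continuous on $(0,T]$, and
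\begin{equation}\label{eq:key}
\begin{aligned}
\EE'+\sigma N+2\int\rho a|\nabla\phi|^2+2\sigma t\int a|\Delta\phi|^2\leq{}&2\sigma t\int\langle\Delta\phi,\bc\cdot\nabla\phi\rangle+2\int\langle R_0,\Delta\phi\rangle\\
&-2\int\langle R_1,\nabla\phi\rangle-2\int vb\cdot\langle\phi,\nabla\phi\rangle .
\end{aligned}
\end{equation}

\noindent3. \textit{Absorption of the critical term}: Let $Q=\int v^{-1}|\nabla v|^2|\nabla\phi|^2$ and $W=\int\rho v|\nabla\phi|^2$. Since $|\bc|\leq C|\nabla v|$, the first term on the right of \eqref{eq:key} is at most $\frac12c_0\sigma tM+C_1\sigma tQ$, with $C_1$ independent of $\sigma$. By \eqref{eq:Psi}, $\Psi(v)\leq\eta+C_\eta\rho v$. Proposition \ref{prop:hardy} therefore gives
\[
tQ\leq\eta tM+\eta N+C_\eta W+t\omega N .
\]
Choose first $\eta$ with $C_1\eta\leq\frac12\min(c_0,1)$, and then $\sigma$ with $C_1C_\eta\sigma\leq2c_0$. We use $a\geq c_0v$ and $\sigma tN\leq\EE$, and bound the last three terms of \eqref{eq:key} by means of \eqref{eq:R} and \eqref{eq:b}. This gives
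\[
\EE'+\frac\sigma2N+c_0\sigma tM\leq C_1\omega\EE+C\sqrt{\Theta M}+2\|R_1\|_2\sqrt N+C\sqrt{\EE N}.
\]
By Young's inequality,
\begin{equation}\label{eq:closed}
\EE'+c\,tM\leq C(1+\omega)\EE+C\Big(\frac\Theta t+\|R_1\|_2^2\Big).
\end{equation}

\noindent4. \textit{Conclusion}: Set $Y(t)=\sup_{(0,t]}\EE+\int_0^tsM(s)\d s$. Apply Gr\"onwall's lemma to \eqref{eq:closed} on $[\tau,t]$ and let $\tau\to0$. By \eqref{eq:start} and \eqref{eq:sources},
\[
Y(t)\leq C\int_0^t\frac{A(s)}{s}\d s+CA(t).
\]
This is finite because $A(s)\leq Cs$. On the other hand, \eqref{eq:phi} gives $D\leq2\EE+2t^2M$, so that $A(s)\leq2sY(s)$. Hence $Y(t)\leq CtY(t)$, and $g=0$ on $[0,t_*]$, where $t_*>0$ depends only on the coefficients, on $T$ and on the mass. Repeating the argument finitely many times covers $[0,T]$.
\end{proof}

\section{Existence, Continuous Dependence and Smoothness}\label{sec:exist}

In this section we complete the proof of Theorem \ref{thm:main}. The construction does not rely on \cite{BS}.

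\begin{prop}[Unsaturated smooth data]\label{prop:smoothdata}
If $f_0\in\K$ is smooth and $\max\rho_0<1$, then \eqref{eq:f} has a solution in $C([0,T];L^2(\Upsilon))\cap L^2(0,T;H^1(\Upsilon))$.
\end{prop}

\begin{proof}
\noindent1. \textit{A fixed point}: Extend $d_s$ to a smooth function on $(-\infty,1]$ which is positive on $(-\infty,1)$, and extend $\fd,\fs$ by their defining formulas. Let
\[
\mathcal B=\{\q\in L^2(\Omega_T;\mathbb{R}^2):|\q|\leq1\}.
\]
For $\q\in\mathcal B$, let $v$ solve $\partial_tv=\Delta v+\lambda\dv(v\q)$ with $v(0)=1-\rho_0$. Lemma \ref{lem:lin} gives $0\leq v\leq C$. Estimate \eqref{eq:power}, applied to $v/C$ with $s=0$, gives $v\geq c$, and Lemma \ref{lem:cited}(i) gives $\|\nabla v\|_{L^8(\Omega_T)}\leq C$. Here the constants depend on $f_0$ but not on $\q$. With $r=1-v$, consider the linear problem
\begin{equation}\label{eq:frozen}
\partial_tf=\dv\Big(d_s(r)\nabla f+f\,\fd(r)\nabla r-\lambda f\big(\fs(r)\q+d_s(r)\e\big)\Big)+\nu\partial_\theta^2f,\qquad f(0)=f_0 .
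\end{equation}
By Lemma \ref{lem:cited}(ii) it has a unique solution $f\geq0$, bounded in $L^\infty(\Upsilon_T)\cap L^2(0,T;H^1(\Upsilon))$ uniformly in $\q$. Then $\partial_tf$ is bounded in $L^2(0,T;H^{-1}(\Upsilon))$.

Define $\Phi(\q)=\p/\max(1,|\p|)\in\mathcal B$, where $\p=\int_\T f\e\d\theta$. By the Aubin--Lions lemma, $\Phi$ has relatively compact range. If $\q_n\to\q$ in $\mathcal B$, then $v_n\to v$ in $L^2(0,T;H^1(\Omega))$ by \eqref{eq:linenergy}. Every limit point of $(f_n)$ then solves \eqref{eq:frozen}, so $\Phi$ is continuous. Schauder's theorem gives a fixed point $\q$.

\smallskip
\noindent2. \textit{Removal of the truncation}: Let $\rho=\int_\T f\d\theta$ and $\zeta=\rho-r$. With the coefficients evaluated at $r$, the identities \eqref{eq:ids} show that $\partial_tr=\dv(d_s\nabla r+r\fd\nabla r-\lambda(r\fs+d_s)\q)$. Subtracting this from the $\theta$-integral of \eqref{eq:frozen} gives
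\[
\partial_t\zeta=\dv\big(d_s\nabla\zeta+\zeta\fd\nabla r-\lambda\zeta\fs\q-\lambda d_s(\p-\q)\big),\qquad\zeta(0)=0 .
\]
Since $r\leq1$, we have $|\p-\q|=(|\p|-1)_+\leq(\rho-1)_+\leq|\zeta|$. Thus $\zeta$ solves a homogeneous equation of the type in Lemma \ref{lem:cited}(ii), and $\zeta=0$. Hence $\rho=r\leq1$ and $\q=\p$, so $f$ solves \eqref{eq:f}.
\end{proof}

Let $\mathcal R$ be the set of solutions such that either $\rho\equiv1$, or $\hat f_k\in L^2(\tau,T;H^1(\Omega))$ for all $k$ and all $\tau>0$. In the second case, the modes satisfy
\begin{equation}\label{eq:modes}
\partial_t\hat f_k+\nu k^2\hat f_k-\dv\big(d_s(\rho)\nabla\hat f_k\big)=\dv G_k,\qquad G_k=\hat f_k\,\fd(\rho)\nabla\rho-\lambda\widehat{J[f]}_k ,
\end{equation}
with $|G_k|\leq C(1+|\nabla\rho|)$.

\begin{lemma}[Compactness]\label{lem:compact}
The set $\mathcal R$ is compact in $C([0,T];\K)$.
\end{lemma}

\begin{proof}
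Let $f^n\in\mathcal R$. Since $\nabla\rho^n$ is bounded in $L^2(\Omega_T)$, the functions $t\mapsto\int_\Upsilon\psi f^n(t)$ are equicontinuous for each smooth $\psi$. By the Arzel\`a--Ascoli theorem, along a subsequence, $f^n\to f$ in $C([0,T];\K)$ and $\nabla\rho^n\rightharpoonup\nabla\rho$ in $L^2(\Omega_T)$.

If $\rho(0)\equiv1$, then $\|v^n(0)\|_2^2\leq\int v^n(0)\to0$. By \eqref{eq:linenergy}, $v^n\to0$ in $L^2(0,T;H^1(\Omega))$. Hence $\rho\equiv1$ and $\partial_tf=\nu\partial_\theta^2f$, so $f\in\mathcal R$.

Otherwise, Lemma \ref{lem:compare} bounds $v^n$ from below on $[\tau,T]\times\Omega$, uniformly for large $n$. Testing \eqref{eq:modes} with $\hat f^n_k$ bounds $\hat f^n_k$ in $L^2(\tau,T;H^1(\Omega))$. These modes converge in $C([0,T];H^{-1}(\Omega))$ and are bounded by one. By interpolation they converge strongly in $L^2(\Omega_T)$; this includes $\rho^n$ and $\p^n$. We can therefore pass to the limit in each Fourier mode of \eqref{eq:f}, and $f\in\mathcal R$.
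\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\noindent1. \textit{Existence and continuity}: Let $f_0\in\K$, and let $f_0^n$ be $1-1/n$ times the mollification of $f_0$ in $(x,\theta)$ at scale $1/n$. Then $f_0^n\to f_0$ in $\K$, and Proposition \ref{prop:smoothdata} provides solutions $f^n\in\mathcal R$ with these data. Lemma \ref{lem:compact} gives a solution in $\mathcal R$ with datum $f_0$, and it is the only solution by Proposition \ref{prop:unique}. The map $f\mapsto f(0)$ is thus a continuous bijection from the compact set $\mathcal R$ onto $\K$, so its inverse is continuous.

\smallskip
\noindent2. \textit{Smoothness}: The case $\rho_0\equiv1$ was settled in \S\ref{sec:strategy}. Otherwise, on each $[\tau,T]\times\Omega$, Lemma \ref{lem:compare} gives $v\geq c>0$ and Lemma \ref{lem:grad} gives $G_k\in L^8$. By Lemma \ref{lem:cited}(iii), all modes belong locally to a parabolic H\"older space $C^\alpha$.

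Suppose that all modes are locally in $C^{j+\alpha}$. Then so is $v\p$, and \eqref{eq:v} gives $\rho\in C^{j+1+\alpha}$. Hence $G_k\in C^{j+\alpha}$, and \eqref{eq:modes} gives $\hat f_k\in C^{j+1+\alpha}$. By induction, $\rho$ and $\p$ are smooth for $t>0$. Now \eqref{eq:f} is a linear parabolic equation in $(x,\theta)$ with smooth coefficients, and its distributional solution $f$ is smooth by hypoellipticity.
\end{proof}

\section{Sharp Stability}\label{sec:stab}

From now on $d_s(r)=1-r$. In the notation of \S\ref{sec:diff}, this means $a=v$ and $\bc=-2\nabla v$. No constant in this section depends on the mass.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $\varepsilon=\|g(0)\|_*$, so that $\varepsilon\leq C$. By Theorem \ref{thm:main} we may assume $\varepsilon>0$. If both initial densities are identically one, then $E$ is non-increasing and \eqref{eq:stab} holds. We therefore place ourselves in the setting of \S\ref{sec:diff}.

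\smallskip
\noindent1. \textit{The singular coefficient}: Let $Q=\int v^{-1}|\nabla v|^2|\nabla\chi|^2$. By \eqref{eq:Eprime}, and by \eqref{eq:R} without the term $|w||\nabla v|$,
\[
E'+2D\leq4\sqrt{DQ}+C\sqrt{\Theta D}+C\big(\sqrt D+\sqrt\Theta+\|\nabla w\|_2\big)\sqrt E .
\]
Since $\Delta\chi=\chi-g$, Proposition \ref{prop:hardy} gives
\[
Q\leq2\eta(D+E)+\Big(\frac{\kappa_0+\eta}{2t}+\omega\Big)E .
\]
Fix $\kappa_0<\kappa'<\kappa<1/2$, which is possible by \eqref{eq:Psi}. We use $4\sqrt{DQ}\leq2(1-\delta)D+2Q/(1-\delta)$, and choose $\delta$ and then $\eta$ so small that $\kappa_0+\eta\leq(1-\delta)\kappa'$ and $8\eta\leq\delta(1-\delta)$. Young's inequality then gives
\begin{equation}\label{eq:Estab}
E'+\delta D\leq\Big(\frac{\kappa'}t+C(1+\omega)\Big)E+C\Theta+C\|\nabla w\|_2\sqrt E .
\end{equation}

\noindent2. \textit{Splitting of $w$}: Write $w=w_0+u$, where $\partial_tw_0=\Delta w_0+\lambda\dv(w_0\bar\p)$ and $w_0(0)=w(0)$. As $\|w(0)\|_{H^{-1}}\leq\varepsilon$, Lemma \ref{lem:lin} gives $\|w_0(t)\|_2\leq C\varepsilon t^{-1/2}$ and $\int_\tau^T\|\nabla w_0\|_2^2\leq C\varepsilon^2/\tau$. Summing over dyadic intervals,
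\begin{equation}\label{eq:w0}
\int_\tau^Tt^{1-\kappa}\|\nabla w_0\|_2^2\d t\leq C\varepsilon^2\tau^{-\kappa}.
\end{equation}
The remainder $u$ solves \eqref{eq:w} with zero initial datum. By Lemma \ref{lem:chi} and \eqref{eq:linenergy},
\[
\int\frac{u^2}{v}\leq CA,\qquad\ddt\|u\|_2^2+\|\nabla u\|_2^2\leq C_2\big(\|u\|_2^2+D\big).
\]
Where $|w_0|\leq|u|$ we have $w^2/v\leq4u^2/v$, and elsewhere $w^2/v\leq2|w|\leq4|w_0|$. Therefore
\[
\Theta(t)\leq C\varepsilon t^{-1/2}+CA(t).
\]

\noindent3. \textit{Proof of \eqref{eq:stab}}: Put $\sigma=\delta/(2C_2)$ and $Y=E+\sigma\|u\|_2^2+\frac\delta2A$. The last term of \eqref{eq:Estab} is at most
\[
\frac{\kappa-\kappa'}tE+Ct\|\nabla w_0\|_2^2+\sigma\|\nabla u\|_2^2+CE .
\]
Combining this with Step 2, we get
\[
Y'\leq\Big(\frac\kappa t+C(1+\omega)\Big)Y+C\varepsilon t^{-1/2}+Ct\|\nabla w_0\|_2^2 .
\]
By Lemma \ref{lem:E} and $A(t)\leq Ct$, we also have $Y(t)\leq C(\varepsilon^2+t)$. This gives $Y(t)\leq C\varepsilon^2$ for $t\leq\tau:=\varepsilon^2$. For $t>\tau$, Gr\"onwall's lemma on $[\tau,t]$ and \eqref{eq:w0} give
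\[
Y(t)\leq C\Big(\varepsilon^2\tau^{-\kappa}+\varepsilon\int_0^Ts^{-\kappa-1/2}\d s\Big)\leq C\big(\varepsilon^{2-2\kappa}+\varepsilon\big)\leq C\varepsilon ,
\]
where we used $\kappa<1/2$ twice. As $E\leq Y$, this proves \eqref{eq:stab}.

\smallskip
\noindent4. \textit{Optimality}: For an integer $n\geq2$, let $\psi=\cos(nx_1)\cos\theta$, and take
\[
f_1(0)=\frac{1+\psi}{2\pi},\qquad f_2(0)=(1-n^{-2})f_1(0).
\]
Then $\|g(0)\|_*\leq Cn^{-2}$. Put $y_i(t)=\int_\Upsilon\psi f_i(t)$. Since $\rho_1\equiv1$, we have $y_1(t)=\pi^2e^{-\nu t}$.

The function $V=n^2v_2$ solves $\partial_tV=\Delta V+\lambda\dv(V\p_2)$ with $V(0)=1$. By Lemma \ref{lem:lin}, $|V-1|\leq C\sqrt t$ and $\|\nabla V\|_{L^2(\Omega_T)}\leq C$, uniformly in $n$. Testing the equation for $f_2$ with $\psi$ gives
\begin{align*}
y_2'&=-\nu y_2+n^{-2}\int_\Upsilon f_2\big(V\Delta\psi+2\nabla V\cdot\nabla\psi+\lambda V\e\cdot\nabla\psi\big)\\
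&=-(\nu+1)y_2+O(\sqrt t)+O\big(n^{-1}(1+\|\nabla V\|_2)\big).
\end{align*}
Hence
\[
y_1(t)-y_2(t)=\pi^2e^{-\nu t}(1-e^{-t})+O(t^{3/2})+O(n^{-1}).
\]
For a fixed small $t>0$ and all large $n$, this is at least some $c>0$. Since $|y_1-y_2|\leq Cn\|g\|_*$, we conclude that $\|g(t)\|_*\geq c/n\geq c\|g(0)\|_*^{1/2}$.
\end{proof}

\begin{rem}[Finitely many species]
Consider on $\Omega$ the system
\[
\partial_tf^j=\dv\big((1-\rho)\nabla f^j+f^j\nabla\rho-(1-\rho)f^jb^j\big),\qquad\rho=f^1+\dots+f^m,
\]
with arbitrary drifts $b^j\in L^\infty(\Omega_T)$; for $m=2$ and gradient drifts, this is the system of \cite{BDPS} with equal diffusivities. Take $\HH=\mathbb{R}^m$ and replace $\lambda\p$ by $\sum_jf^jb^j$. Then \eqref{eq:b}--\eqref{eq:R} still hold, with $|\lambda|$ replaced by a constant depending on the drifts, and the proofs of Proposition \ref{prop:unique} and of \eqref{eq:stab} apply unchanged.
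\end{rem}

\section{The Entropy Class}\label{sec:entropy}

For $f\in\K$, let $\mathcal S(f)=\int_\Upsilon f\log f$ if $f$ is a function, and $\mathcal S(f)=+\infty$ otherwise. This functional is convex, bounded below and lower semicontinuous on $\K$.

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
\noindent1. \textit{Entropy identity}: We may assume $f_0\neq0$. If $\rho_0\not\equiv1$, then for $t>0$ the solution is smooth, and positive by the strong maximum principle. Testing with $\log f$ gives, for $0<\tau<t\leq T$,
\begin{equation}\label{eq:entropy}
\mathcal S(f(t))+4\int_\tau^t\!\!\int_\Upsilon\big(v|\nabla\sqrt f|^2+\nu|\partial_\theta\sqrt f|^2\big)=\mathcal S(f(\tau))-\int_\tau^t\!\!\int_\Omega\big(|\nabla v|^2+\lambda\p\cdot\nabla v\big).
\end{equation}
If $\rho_0\equiv1$, the same identity holds with the terms containing $v$ omitted: it is the entropy identity for the heat equation in $\theta$, integrated in $x$. The last integral in \eqref{eq:entropy} is bounded by a constant independent of $\tau$ and $f_0$.

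\smallskip
\noindent2. \textit{Necessity}: If $f\in\mathcal X$, then \eqref{eq:entropy} bounds $\mathcal S(f(\tau))$ as $\tau\to0$. Lower semicontinuity gives $\mathcal S(f_0)<\infty$.

\smallskip
\noindent3. \textit{Sufficiency}: Let $\mathcal S(f_0)<\infty$, and let $f^n$ be as in the proof of Theorem \ref{thm:main}. By convexity, $\mathcal S(f_0^n)$ is bounded. As $f^n\in C([0,T];L^2(\Upsilon))$, we may let $\tau\to0$ in \eqref{eq:entropy} for $f^n$, so $\mathcal S(f^n(t))$ is bounded uniformly in $n$ and $t$. By lower semicontinuity, $\mathcal S(f(t))$ is bounded on $[0,T]$. Now \eqref{eq:entropy} for $f$ shows that $\sqrt v\,\nabla\sqrt f$ and $\partial_\theta\sqrt f$ lie in $L^2(\Upsilon_T)$.

For a.e.~$(t,x)$, the bound $\rho\leq1$ gives $\sup_\theta f\leq1+2\|\partial_\theta\sqrt f\|_{L^2(\T)}$. Since $\int_\T f^3\d\theta\leq(\sup_\theta f)^2$, we get $f\in L^3(\Upsilon_T)$, as in \cite{BS}. Testing \eqref{eq:v} with $\log(v+\delta)$ and letting $\delta\to0$ gives $\nabla\sqrt v\in L^2(\Omega_T)$, and $\partial_t\rho\in L^2(0,T;H^{-1}(\Omega))$ by Lemma \ref{lem:lin}. By H\"older's inequality, $v\nabla f$, $f\nabla v$, $vf$ and $\partial_\theta f$ all lie in $L^{6/5}(\Upsilon_T)$. Hence $f\in\mathcal X$, and by density the equation may be tested with any element of $L^6(0,T;W^{1,6}(\Upsilon))$.
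\end{proof}

\appendix

\section{Linear Parabolic Equations}

\begin{lemma}\label{lem:lin}
Let $|b|\leq B$, $S\in L^\infty(\Omega_T)$ and $u_0\in L^\infty(\Omega)$. The problem $\partial_tu=\Delta u+\dv(ub+S)$, $u(0)=u_0$, has exactly one bounded distributional solution. It satisfies
\[
u(t)=P_tu_0+\int_0^t\dv P_{t-s}(ub+S)(s)\d s,\qquad\|u\|_{L^\infty}\leq C\big(\|u_0\|_{L^\infty}+\|S\|_{L^\infty}\big).
\]
Moreover $u\in C([0,T];L^2)\cap L^2(0,T;H^1)$, $\partial_tu\in L^2(0,T;H^{-1})$, and
\begin{equation}\label{eq:linenergy}
\ddt\|u\|_2^2+\|\nabla u\|_2^2\leq C\big(\|u\|_2^2+\|S\|_2^2\big).
\end{equation}
If $S=0$, then $\|u(t)\|_2\leq Ct^{-1/2}\|u_0\|_{H^{-1}}$, and $u\geq0$ whenever $u_0\geq0$. The constants depend only on $B$ and $T$.
\end{lemma}

\begin{proof}
Duhamel's formula follows from uniqueness for the heat equation. Since $\|\nabla P_t\|_{L^q\to L^q}\leq Ct^{-1/2}$ and $\|P_t\|_{H^{-1}\to L^2}\leq Ct^{-1/2}$, Picard iteration and the singular Gr\"onwall lemma give existence, uniqueness, and the $L^\infty$ and $L^2$ bounds. The source lies in $L^2(0,T;H^{-1})$, which gives the stated regularity. Testing with $u$ and with its negative part gives \eqref{eq:linenergy} and the sign condition.
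\end{proof}

The following facts are classical; see \cite[Chapters III and IV]{LSU} and \cite[Chapters IV, VI and VII]{Lieberman}. We write $C^{j+\alpha}$ for the parabolic H\"older spaces.

\begin{lemma}\label{lem:cited}
Let $\mathbf A$ be a bounded, measurable, uniformly elliptic matrix field on $(0,T)\times\T^n$, where $n\in\{2,3\}$, and let all derivatives be taken on $\T^n$.
\begin{enumerate}
\item[(i)] The solution of $\partial_tz-\Delta z=\dv F$, $z(0)=0$, satisfies $\|\nabla z\|_{L^8}\leq C\|F\|_{L^8}$.
\item[(ii)] If $\mathbf b\in L^8$ and $u_0\in L^\infty$, then $\partial_tu=\dv(\mathbf A\nabla u+u\mathbf b)$, $u(0)=u_0$, has a unique solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$. Its norms in this space and in $L^\infty$ are bounded in terms of $T$, the ellipticity constants, $\|\mathbf b\|_{L^8}$ and $\|u_0\|_{L^\infty}$. It is non-negative if $u_0$ is.
\item[(iii)] Let $u\in L^\infty\cap L^2(0,T;H^1)$ solve $\partial_tu+\mu u-\dv(\mathbf A\nabla u)=\dv G$, with $\mu\geq0$ constant and $G\in L^8$. Then $u$ is locally in $C^\alpha$, for some $\alpha\in(0,1)$ depending only on the ellipticity constants. If $\mathbf A$ and $G$ are locally in $C^{j+\alpha}$ for an integer $j\geq0$, then $u$ is locally in $C^{j+1+\alpha}$.
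\end{enumerate}
\end{lemma}

\section{Gaussian Estimates}

Let $Z$ be a standard Gaussian vector in $\mathbb{R}^2$, so that $P_tu(x)=\mathbb{E}\,u(x+\sqrt{2t}Z)$.

\begin{lemma}\label{lem:gauss}
Let $|F|\leq u\leq1$ on $\Omega$, and put $n=P_tu(x)$. Then, for $j=1,2$,
\[
|\nabla^jP_tF(x)|\leq Ct^{-j/2}\,n\big(\log(e/n)\big)^{j/2}.
\]
\end{lemma}

\begin{proof}
We may assume $n>0$. Differentiating the kernel bounds the left-hand side by $Ct^{-j/2}\mathbb{E}[(1+|Z|^j)u(x+\sqrt{2t}Z)]$. Splitting at $|Z|=R\geq1$, the expectation is at most $CR^jn+Ce^{-R^2/4}$. Take $R^2=4\log(e/n)$.
\end{proof}

The gradient bound below is well known (\textit{cf.}~\cite{BL}); we include its short proof.

\begin{lemma}\label{lem:iso}
The function $I^2$ is Lipschitz on $[0,1]$, $I(r)\leq Cr\sqrt{\log(e/r)}$, and \eqref{eq:Psi} holds. If $0\leq v_0\leq1$, then $|\nabla P_tv_0|\leq I(P_tv_0)/\sqrt{2t}$.
\end{lemma}

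\begin{proof}
Let $r\in(0,1)$ and $\mathbb{P}(Z_1>y)=r$, so that $I(r)=\mathbb{E}[Z_1\mathbf 1_{\{Z_1>y\}}]$. The splitting in Lemma \ref{lem:gauss} gives the upper bound on $I$, and $(I^2)'(r)=2y\gamma(y)$ is bounded. Hence $\Psi$ is continuous on $[0,1]$ and vanishes at both endpoints. By the Cauchy--Schwarz inequality,
\[
I(r)^2\leq\big(\mathbb{E}[(Z_1)_+\mathbf 1_{\{Z_1>y\}}]\big)^2<r\,\mathbb{E}[(Z_1)_+^2]=\frac r2 .
\]
The inequality is strict because $(Z_1)_+$ is not constant on $\{Z_1>y\}$. So $\Psi<1/2$ on the compact interval $[0,1]$, which proves \eqref{eq:Psi}.

Finally, let $U=v_0(x+\sqrt{2t}Z)$ and $r=\mathbb{E}U$; the cases $r\in\{0,1\}$ are trivial. For a unit vector $\mathbf n$,
\[
\sqrt{2t}\,\mathbf n\cdot\nabla P_tv_0(x)=\mathbb{E}[(\mathbf n\cdot Z-y)U]+yr\leq\mathbb{E}[(Z_1-y)_+]+yr=I(r).\qedhere
\]
\end{proof}

\end{document}
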